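\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\whp}{{\bf whp}\ }
\newcommand{\ee}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rind}{r_{\mathrm{ind}}}
\newcommand{\rhat}{\hat r_{\mathrm{ind}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title{The multicolour induced Ramsey and size-Ramsey numbers\\ of paths and even cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to absolute constant factors, how large a graph must be if every $k$-colouring of its edges is to contain a long monochromatic induced path or even cycle. Let $F$ be a path or an even cycle on $n$ vertices, where $n$ is large in terms of $k$. Then the least number of edges in such a graph is of order $\frac{k^2\log^2k}{\log\log k}\,n$, and the least number of vertices is of order $\frac{k\log k}{\log\log k}\,n$. The first result proves, in a sharper form, a conjecture of Wang and Wang on even cycles, for which the previous upper bound was $O(k^{102})n$. The cycle is found by depth first search in a site-percolated system of short induced paths.
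\end{abstract}

\section{Introduction and main results}

Let $F$ be a graph and let $k$ be an integer. Suppose that, however the edges of a graph $G$ are coloured with $k$ colours, some induced copy of $F$ in $G$ is monochromatic. How few vertices can $G$ have? How few edges? The two minima are the {\em induced Ramsey number} $\rind(F;k)$ and the {\em induced size-Ramsey number} $\rhat(F;k)$. We study them for the path $P_n$ and the cycle $C_n$ on $n$ vertices.

If the copy need not be induced, the number of edges is well understood. Beck \cite{Beck} showed that for $P_n$ it is linear in $n$. Its order is $(k^2\log k)n$, where the upper bound is due to Krivelevich \cite{K19} and the lower bound to Beke, Li and Sahasrabudhe \cite{BLS}. Wang and Wang \cite{WW1} recently obtained the same order for even cycles.

In the induced setting, Haxell, Kohayakawa and {\L}uczak \cite{HKL} proved in 1995 that $\rhat(C_n;k)$ is linear in $n$. Their constant has tower-type dependence on $k$, and much later work has aimed at the true dependence. For paths, the bound on $\rhat(P_n;k)/n$ was brought down to $O(k^3\log^4k)$ by Dragani\'c, Glock and Krivelevich \cite{DGK1}, to $O(k^3\log^2k)$ by Dragani\'c and Keevash \cite{DK}, and to $O(k^2\log^3k)$ by Gir\~ao and Hurley \cite{GH}. The estimate $k^2(\log k)^{2+o(1)}$, due to Wang, Wang and Yu, is announced in \cite[Section 5]{WW1}.

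For cycles the answer depends on the parity. Long odd cycles satisfy $\rhat(C_n;k)=\ee^{\Theta(k)}n$ \cite{WW2}. For long even cycles, Brada\v{c}, Dragani\'c and Sudakov \cite{BDS} proved that $\rhat(C_n;k)=O(k^{102})n$. Wang and Wang \cite[Section 5]{WW1} conjectured that the truth is $k^2(\log k)^{2+o(1)}n$, and proposed the bound $k^{5+o(1)}n$ as a first step.

We prove this conjecture, and we find the exact order of magnitude of both parameters, for paths as well as for even cycles.

\begin{thm}\label{th1}
There are absolute constants $c,C>0$ such that for every $k\ge3$ and every $n\ge n_0(k)$, if $F$ is a path or an even cycle on $n$ vertices, then
$$
c\,\frac{k^2\log^2k}{\log\log k}\,n\ \le\ \rhat(F;k)\ \le\ C\,\frac{k^2\log^2k}{\log\log k}\,n\,.
$$
\end{thm}

\begin{thm}\label{th2}
There are absolute constants $c,C>0$ such that for every $k\ge3$ and every $n\ge n_0(k)$, if $F$ is a path or an even cycle on $n$ vertices, then
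$$
c\,\frac{k\log k}{\log\log k}\,n\ \le\ \rind(F;k)\ \le\ C\,\frac{k\log k}{\log\log k}\,n\,.
$$
\end{thm}

Both upper bounds come from one deterministic statement. Call $G$ an {\em $(N,d,M,s)$-graph}, where $M\ge N/d$ is an integer, if
\begin{itemize}
\item $G$ is bipartite, has $N$ vertices, maximum degree at most $d$ and girth at least $\frac{\log N}{2\log d}$;
\item every set $X$ of at most $2M$ vertices spans at most $s|X|$ edges.
\end{itemize}

\begin{thm}\label{th3}
Let $s$ be large enough, let $d\ge s$ and let $N\ge N_0(s,d)$. Let $G$ be an $(N,d,M,s)$-graph, and let $H$ be a subgraph of $G$ of average degree at least $24s$. Then for every even $n$ with
$$
\frac Ms\le n\le 10^{-6}\,\frac{M\log s}{s}\,,
$$
the graph $H$ contains a cycle of length $n$ that is induced in $G$.
\end{thm}

The last theorem explains the shape of the first two. The usual host for the non-induced problem is a random graph with $\Theta(kM)$ vertices and degree $\Theta(k\log k)$, in which the most popular colour has a path of length $M$. Sets of $M$ vertices in this host can have average degree of order $s=\log k$. In a random graph of average degree $s$, a longest induced path covers a fraction $\Theta(\log s/s)$ of the vertices. Theorem \ref{th3} says that no choice of $H$ forces a greater loss, and the lower bounds say that no choice of host avoids this loss. Thus, in vertices and in edges alike, inducedness costs a factor of order $\log k/\log\log k$.

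Our approach comes from Krivelevich's work on site percolation in pseudo-random graphs \cite{K16}. There, depth first search (DFS) can fail to find a long path in a random vertex set only by producing a non-expanding set. A counting argument, inspired by Alon and R\"odl \cite{AR}, shows that the random set is unlikely to contain one. We apply this scheme with paths of logarithmic length as the sites. A short path of $H$ joining two sites is usually adjacent in $G$ to other sites, which would create chords. After each site is deleted with probability $1/2$, a constant proportion of the joining paths have no such neighbours left. A union bound over all sets of sites is too expensive, so we count small traces of the non-expanding ones instead (Lemma \ref{key}), much as one counts fingerprints in the container method. The lower bounds use the scheme in the opposite direction: an induced path is itself a non-expanding set, so suitable random sets do not contain one.

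Several other known ideas enter. Building an induced linear forest and linking it by DFS is the strategy of Dragani\'c, Glock and Krivelevich \cite{DGK2} for random graphs. The factor $\log s$ is analogous to the one gained by Ajtai, Koml\'os and Szemer\'edi \cite{AKS} for independent sets, and we obtain it by reweighting in the spirit of Johansson \cite{J} and of Martinsson and Steiner \cite{MS}. The length of the cycle is corrected by a version of the adjusters of Liu and Montgomery \cite{LM}, whose use for this problem was suggested in \cite{WW1}. Our colourings build on those of \cite{BLS}. According to the outline in \cite{WW1}, the announced work of Wang, Wang and Yu also uses non-backtracking walks for the upper bound and random vertex subsets for the lower bound.

Logarithms are natural unless a base is shown. We write $|H|$ and $e(H)$ for the numbers of vertices and edges of $H$, and $G[X,Y]$ for the bipartite graph formed by the edges of $G$ between disjoint sets $X$ and $Y$. The set $N_G[X]$ consists of $X$ and all its neighbours. Two vertex sets or subgraphs {\em touch} if they share a vertex or are joined by an edge of $G$, and are {\em separated} otherwise. An event holds \whp if its probability tends to $1$.

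\section{Tools}

In Sections \ref{s:exp}, \ref{s:nb} and \ref{s:main}, $G$ is an $(N,d,M,s)$-graph, $s$ is large, $s$ and $d$ are fixed, and $N\to\infty$. In these sections only, implicit constants may depend on $s$ and $d$. We let $t$ be the largest even integer not exceeding $\frac{\log N}{6\log d}$, so that $G$ has girth at least $3t$.

\subsection{Expanding subgraphs}\label{s:exp}

A subgraph $K\subseteq G$ is an {\em expander} if $|K|>2M$, the minimum degree of $K$ is at least $3$, and at least $2|X|/d$ edges of $K$ leave every set $X\subseteq V(K)$ with $|X|\le|K|/2$. The next lemma is of a standard type, see \cite{K18}.

\begin{lemma}\label{exp}
Let $a\ge10s$. Every non-empty $H\subseteq G$ with $e(H)\ge a|H|$ contains an expander $K$ with $e(K)\ge(a-1)|K|$.
\end{lemma}

\begin{proof}
Put $g(x)=(a-1+x/N)x$. Then $e(H)\ge g(|H|)$. Let $K$ be a smallest non-empty induced subgraph of $H$ with $e(K)\ge g(|K|)$, and let $v=|K|$. Since $e(K)>sv$, we have $v>2M$. By minimality, every degree in $K$ exceeds $g(v)-g(v-1)\ge a-1$. For the same reason, the number of edges leaving a set of size $x$, where $1\le x\le v/2$, exceeds
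$$
g(v)-g(x)-g(v-x)=\frac{2x(v-x)}N\ge\frac{xv}{N}\ge\frac{2x}d\,.\qedhere
$$
\end{proof}

\begin{lemma}\label{short}
For every $\gamma>0$ there are $r$ and $\kappa>0$, depending only on $\gamma$ and $d$, such that in an expander $K$ any two sets $X,Y$ of at least $\gamma N$ vertices are joined by at least $\kappa N$ vertex-disjoint paths of length at most $r$.
\end{lemma}

\begin{proof}
Let $|Z|\le\gamma N/(2d^2)$. A set $U\subseteq V(K)\setminus Z$ with $\gamma N/2\le|U|\le|K|/2$ has at least $2|U|/d^2-|Z|\ge|U|/d^2$ neighbours outside $U\cup Z$. So for a suitable even $r$, the balls of radius $r/2$ in $K-Z$ around $X\setminus Z$ and around $Y\setminus Z$ both have more than $|K|/2$ vertices, and they meet. Thus some $X$--$Y$ path of length at most $r$ avoids $Z$, and the required paths can be chosen greedily.
\end{proof}

\subsection{Non-backtracking walks and adjusters}\label{s:nb}

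Let $K$ be an expander with parts $V_1,V_2$. The {\em non-backtracking walk} on $K$ moves from an arc (an oriented edge) $(u,v)$ to a uniformly random arc $(v,w)$ with $w\ne u$. Let $\Lambda$ be the set of arcs from $V_1$ to $V_2$, which we identify with $E(K)$, and let $\Pi$ be the two-step transition matrix on $\Lambda$. Every arc $(v,w)$ has $\deg_K(v)-1$ predecessors, each leading to it with probability $1/(\deg_K(v)-1)$. Hence $\Pi$ is doubly stochastic.

We use Cheeger's inequality in the following form \cite{SJ}. If $A$ is a symmetric stochastic matrix, and $\sum_{x\in E,\,y\notin E}A(x,y)\ge\phi|E|$ for every set $E$ of at most half of the indices, then the second largest eigenvalue of $A$ is at most $1-\phi^2/2$.

\begin{lemma}\label{mix}
There is a positive integer $j_0=O(\log N)$ such that for all $j\ge j_0$, every entry of $\Pi^j$ is at least $1/(2|\Lambda|)$.
\end{lemma}

\begin{proof}
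Let $A=\Pi\Pi^{\top}$, and let $\Gamma$ be the graph on $\Lambda$ in which two arcs are adjacent if they can reach a common arc in exactly two steps. For adjacent $e,e'$ we have $A(e,e')\ge d^{-4}$.

Since all degrees are at least $3$, two edges of $K$ sharing a vertex of $V_2$ are adjacent in $\Gamma$. Now consider two edges $wv,wv'$ with $w\in V_1$. Choose neighbours $u\ne w$ of $v$, $u'\ne w$ of $v'$, and $z\notin\{v,v'\}$ of $w$. Both $(u,v)$ and $(u',v')$ can reach $(w,z)$ in two steps, so $wv,uv,u'v',wv'$ is a walk in $\Gamma$. Thus any two intersecting edges of $K$ are at distance at most $3$ in $\Gamma$.

Let $E\subseteq\Lambda$ with $|E|\le|\Lambda|/2$. Let $X$ be the set of vertices of $K$ with all their edges in $E$, let $Y$ be the set of those with no edge in $E$, and let $Z$ be the rest. Both $X\cup Z$ and $Y\cup Z$ have at least $|E|/d$ vertices. No edge of $K$ joins $X$ to $Y$, so by expansion the smaller of $X,Y$ has at most $d^2|Z|/2$ vertices. Therefore $|Z|=\Omega(|E|)$. Within bounded distance of each vertex of $Z$ there is a pair $e\in E$, $e'\notin E$ adjacent in $\Gamma$. So $\Omega(|E|)$ edges of $\Gamma$ leave $E$.

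By Cheeger's inequality, the second singular value of $\Pi$ is at most some $\lambda=\lambda(d)<1$. Hence every entry of $\Pi^j$ is within $\lambda^j$ of $1/|\Lambda|$.
\end{proof}

Put $\rho=\lfloor\log\log N\rfloor$. A path $P$ is {\em straight} if every path of $G$ of length at most $\rho$ with both ends on $P$ is a subpath of $P$. Straight paths are induced in $G$. By the girth condition, every path on at most $t$ vertices is straight.

An {\em adjuster} is a union of three straight paths, called its {\em routes}, which have $\ell$, $\ell+2$ and $\ell+2t$ vertices for some $\ell\ge2t$, and which agree in their first $t$ vertices and in their last $t$ vertices.

\begin{lemma}\label{adj}
Every expander contains an adjuster with $O(t)$ vertices.
\end{lemma}

\begin{proof}
Call a non-backtracking walk {\em stationary} if its first arc is uniform in $\Lambda$. We first show that a stationary walk $x_1,x_2,\ldots$ with $O(t)$ vertices is \whp a straight path. Let $j\ge i+t$, and condition on $x_1,\ldots,x_{j-t+1}$. Each continuation by $t-1$ steps has probability at most $2^{1-t}$, and by the girth condition different continuations end at different vertices. So
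$$
\Pr[\mathrm{dist}_G(x_i,x_j)\le\rho]\le d^{\rho+1}2^{1-t}=N^{-\Omega(1)}\,,
$$
and \whp this event occurs for none of the $O(t^2)$ such pairs. If $0<j-i<t$, then $x_i\ldots x_j$ is a path, and it is the only path of length at most $t$ in $G$ between its ends. This proves the assertion.

Now take two independent stationary walks with $t$ vertices each. As $t$ is even, the last arc $e$ of the first walk lies in $\Lambda$. Let $e'$ be the first arc of the second walk. For each $i\in\{0,1,t\}$, join the two walks by a non-backtracking walk of $2(j_0+i)$ steps from $e$, conditioned to end at $e'$. The probability of any given outcome of the joined walk equals its probability under the stationary law divided by $|\Lambda|\,\Pi^{j_0+i}(e,e')$, and this divisor is at least $1/2$ by Lemma \ref{mix}. So \whp all three joined walks are straight paths, and then they form an adjuster.
\end{proof}

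\subsection{Depth first search with conflicts}

We need a variant of the DFS argument of \cite{BKS,K16} in which certain pairs of arcs may not be used together.

\begin{lemma}\label{dfs}
Let $D$ be a directed multigraph on $v\ge4z$ vertices, where $z$ is a positive integer. Suppose that some pairs of arcs are in conflict, and that each arc is in conflict with at most $b$ arcs. Suppose also that for any two disjoint sets $S,T$ of $z$ vertices, more than $bv$ arcs go from $S$ to $T$. Then $D$ has a directed cycle that misses at most $4(z-1)$ vertices and has no two arcs in conflict.
\end{lemma}

\begin{proof}
We maintain a set $S$ of finished vertices, a stack $U$, and a set $T$ of unvisited vertices. Initially $T=V(D)$. An arc is {\em forbidden} if it is in conflict with an arc used earlier. In each round we do the following. If $U$ is empty, we move any vertex from $T$ to $U$. Otherwise, if a non-forbidden arc goes from the top vertex of $U$ to $T$, we use one such arc and move its head from $T$ to the top of $U$. If there is no such arc, we move the top vertex of $U$ to $S$.

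At all times $U$ carries a directed path of used arcs, all arcs from $S$ to $T$ are forbidden, and at most $bv$ arcs are forbidden. Each round decreases $|T|-|S|$ by one, so we can stop when $|S|=|T|$. At that moment $|S|=|T|\le z-1$ by the hypothesis, and so $|U|\ge2z$. Some non-forbidden arc goes from the last $z$ vertices of $U$ to the first $z$, and it closes the required cycle.
\end{proof}

\subsection{Concentration inequalities}

A binomial variable $X$ with mean $\mu$ satisfies the Chernoff bounds $\Pr[X\ge a]\le(\ee\mu/a)^a$ for $a\ge\mu$, and $\Pr[|X-\mu|\ge\delta\mu]\le2\ee^{-\delta^2\mu/3}$ for $0<\delta\le1$. We also use McDiarmid's inequality \cite{McD}: if $X$ is a function of independent variables, and changing the $i$-th variable changes $X$ by at most $c_i$, then $\Pr[X\ge\E X+a]\le\exp(-2a^2/\sum_ic_i^2)$ for $a>0$.

\section{Proofs}

Both Ramsey parameters are non-decreasing in $k$ and are at least $n-1$, so it suffices to prove Theorems \ref{th1} and \ref{th2} for $k$ above an absolute constant. Also, $C_n$ contains induced copies of $P_{n-1}$ and $P_{n-2}$. So it suffices to prove the lower bounds for paths and the upper bounds for even cycles.

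\subsection{Proofs of the lower bounds in Theorems \ref{th1} and \ref{th2}}

Here $G$ is an arbitrary graph, and $n$ is large in terms of all the other parameters. A subgraph of $G$ is {\em safe} if it contains no copy of $P_n$ that is induced in $G$. Our task is to cover $E(G)$ by $k$ safe subgraphs. A vertex-disjoint union of safe subgraphs is safe, and a graph that is safe in a subgraph of $G$ is safe in $G$. Star forests are safe, and so are graphs with a vertex cover of size at most $n/3$.

Given a large real number $L$, set
$$
\tau=\left\lfloor\frac{10^{-5}L}{\log L}\right\rfloor,\qquad h=\lfloor n/2\rfloor\,.
$$
Both lower bounds rest on the following lemma, in which non-expanding sets are removed one at a time.

\begin{lemma}\label{prune}
Let $X,Y\subseteq V(G)$ be disjoint, with $|X|\le\tau h$ and $Y\ne\emptyset$. Then there are $X'\subseteq X$ and $Y'\subseteq Y$ with the following properties.
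\begin{enumerate}
\item $|Y'|\ge\ee^{-L/100}|Y|$.
\item Every vertex of $Y'$ has at most $2\tau$ neighbours in $X\setminus X'$.
\item If a random set $R\subseteq Y'$ includes the vertices independently, each with probability at most $2L^4h/|Y'|$, then $G[X',R]$ is safe with probability at least $1-2^{-h}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $X'=X$ and $Y'=Y$. For $S\subseteq X'$ with $|S|=h$, let $Y'_S$ be the set of vertices of $Y'$ with at most two neighbours in $S$. Call $S$ {\em non-expanding} if $|Y'_S|\ge L^{-6}|Y'|$. While a non-expanding set $S$ exists, replace $(X',Y')$ by $(X'\setminus S,Y'_S)$. This happens at most $\tau$ times, and $L^{-6\tau}\ge\ee^{-L/100}$. This gives Properties 1 and 2.

An induced $P_n$ lying in $G[X',R]$ has at least $h$ vertices on each side. So it yields a set $S\subseteq X'$ of size $h$ with $|R\cap Y'_S|\ge h$. No non-expanding set is left, so the probability that such an $S$ exists is at most
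$$
(\ee\tau)^h\left(\frac{\ee L^{-6}|Y'|}{h}\right)^h\left(\frac{2L^4h}{|Y'|}\right)^h=\left(\frac{2\ee^2\tau}{L^2}\right)^h\le2^{-h}\,.\qedhere
$$
\end{proof}

\begin{lemma}\label{onecolour}
Let $m\ge m_0$, where $m_0$ is a large absolute constant, and put $\sigma=\sigma(m)=\frac{\log m}{\sqrt{m\log\log m}}$. If $n$ is large in terms of $m$ and $mn/2\le e(G)\le mn$, then $G$ has a safe subgraph with at least $10^{-8}\sigma e(G)$ edges.
\end{lemma}

\begin{proof}
Take $L=\log m$. All degrees below are taken in $G$.

At most $2n\sqrt m/L$ vertices have degree above $L\sqrt m$. If they meet at least $e(G)/3$ edges, take the $\lfloor n/3\rfloor$ of them with the largest degrees, or all of them if there are fewer. The edges at the chosen vertices form a safe graph, and there are at least $\frac12\cdot\frac{L}{8\sqrt m}\cdot\frac{e(G)}3\ge\sigma e(G)/48$ of them. If the vertices of degree below $\sqrt m/L$ meet at least $e(G)/3$ edges, then $G$ has at least $\sigma e(G)/3$ non-isolated vertices, and hence a star forest with at least $\sigma e(G)/6$ edges. So we may assume that the set $V_0$ of vertices with degrees in $[\sqrt m/L,L\sqrt m]$ spans at least $e(G)/3$ edges. Note that $|V_0|\le2nL\sqrt m$.

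Call a pair $(X,Y)$ of disjoint subsets of $V_0$ {\em good} if $|X|\le\tau h$, $|Y|\ge L^4h$, the graph $G[X,Y]$ is safe, and each $y\in Y$ has at least $10^{-6}\sigma\deg(y)$ neighbours in $X$. Take a maximal family of vertex-disjoint good pairs. If the vertices in its sets $Y$ have degree sum at least $e(G)/12$, we are done. Assume they do not. The sets $X$ contain at most $\tau|V_0|/L^4\le2n\sqrt m/L^2$ vertices in total, and so meet at most $2mn/L\le e(G)/12$ edges. Hence the set $V_1\subseteq V_0$ of vertices outside the family spans at least $e(G)/6$ edges. We reach a contradiction by finding a good pair in $V_1$.

Orient every edge in $V_1$ towards an end of largest degree. The vertices $y$ with out-degree below $\deg(y)/24$ are the tails of at most $e(G)/12$ edges. The other vertices of $V_1$ are therefore the tails of at least $mn/24$ edges, and there are at least $n\sqrt m/(24L)$ of them. Their degrees fall into at most $L$ dyadic intervals. So there are $D\in[\sqrt m/L,L\sqrt m]$ and $B\subseteq V_1$ with $|B|\ge n\sqrt m/(24L^2)$, such that every $y\in B$ has $D\le\deg(y)<2D$ and has at least $D/24$ neighbours in
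$$
A=\{x\in V_1:\deg(x)\ge D\}\,.
$$
Let $X$ include each vertex of $A$ independently with probability $p=\tau D/(10m)$. As $|A|\le2mn/D$, we have $\E|X|\le\tau n/5$, and $|X|\le\tau h$ with probability tending to $1$ as $n\to\infty$. Put
$$
u=\tau\log L,\qquad\theta=\frac{D}{\sqrt{m\log L}},\qquad\mu=\frac{pD}{24}=\frac{\theta^2u}{240},\qquad w=\max\{4\tau,\lceil\theta u\rceil\}\,.
$$
Then $L/2\le10^5u\le L$ and $w\le L^2\le D/24$.

We claim that each $y\in B$ has at least $w$ neighbours in $X$ with probability at least $m^{-1/10}$. If $\mu\ge2w$, this follows from the Chernoff bound. Otherwise, split the neighbours of $y$ in $A$ into $w$ groups of size at least $D/(48w)$. Each group meets $X$ with probability at least $1-\ee^{-\mu/(2w)}\ge\mu/(4w)$, so the probability in question is at least $(\mu/(4w))^w$. There are two cases.
\begin{itemize}
\item If $w=4\tau$, then $\mu/(4w)=\theta^2(\log L)/3840\ge L^{-3}$, and the probability is at least $\ee^{-12u}$.
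\item Otherwise $w\le2\theta u$ and $\theta/1920\le\mu/(4w)<1$. Since $\theta\log(1920/\theta)\le1920/\ee$, the probability is at least $(\theta/1920)^{2\theta u}\ge\ee^{-1500u}$.
\end{itemize}
As $1500u\le L/10$, the claim follows.

We can therefore fix $X$ with $|X|\le\tau h$ such that at least $m^{-1/10}|B|/2$ vertices of $B$ have at least $w$ neighbours in $X$. Those of them outside $X$ form a set $Y$ with $|Y|\ge m^{1/3}n$. Lemma \ref{prune} gives $X'$ and $Y'$ with $|Y'|\ge m^{1/4}n$. Sampling $Y'$ with probability $2L^4h/|Y'|$, we find $R\subseteq Y'$ such that $|R|\ge L^4h$ and $G[X',R]$ is safe. Each $y\in R$ has at least
$$
w-2\tau\ge\frac{\theta u}2\ge\frac12\cdot\frac{\deg(y)}{2\sqrt{m\log L}}\cdot\frac{10^{-5}L}2\ge10^{-6}\sigma\deg(y)
$$
neighbours in $X'$. So $(X',R)$ is a good pair in $V_1$, a contradiction.
\end{proof}

\noindent{\bf Proof of the lower bound in Theorem \ref{th1}.}
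Let $e(G)\le m_1n$, where $m_1=ck^2\log^2k/\log\log k$. Consider in turn $m=m_1,m_1/2,m_1/4,\ldots$, as long as $m\ge m_0$. If at most $mn$ edges are uncoloured, then $O(1/\sigma(m))$ applications of Lemma \ref{onecolour} to the uncoloured graph, each with a new colour, leave at most $mn/2$ edges uncoloured. The numbers $1/\sigma(m)$ decrease geometrically along this sequence. So we use $O(1/\sigma(m_1))$ colours, which is $O(\sqrt c\,k)$ for large $k$. At most $m_0n$ edges remain, and we split them into $O(m_0)$ colours with fewer than $n-1$ edges each. For $c$ small and $k$ large, at most $k$ colours are used, and all colour classes are safe.\hfill$\Box$

\bigskip

\noindent{\bf Proof of the lower bound in Theorem \ref{th2}.}
Take $L=\log k$ and $q=\lfloor k/20\rfloor$. It suffices to colour every graph $G$ with $N\le q\tau h$ vertices. Partition $V(G)$ into {\em bins} $X_1,\ldots,X_q$ of size at most $\tau h$.

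For each $i$, apply Lemma \ref{prune} repeatedly, with $X=X_i$ and with $Y$ the set of vertices outside $X_i$ that are not in any set $Y'$ obtained so far for this $i$. Stop when at most $N/k^3$ such vertices remain, and declare them {\em exceptional}. Each application removes at least a $k^{-1/100}$ fraction of $Y$. So for each $i$ we obtain at most $k^{1/10}$ pairs $(X_{ij},Y_{ij})$, and altogether at most $N/k^2\le n/6$ vertices become exceptional. Put
$$
p_{ij}=\frac12\left(\frac{|Y_{ij}|}N+k^{-1/10}\right),\qquad\text{so that}\quad\sum_jp_{ij}\le1\,.
$$
Take a palette of $\lfloor k/2\rfloor$ colours and subsets $A_1,\ldots,A_q$ of it with $|A_i\setminus A_{i'}|\ge k/10$ for all $i\ne i'$. By the Chernoff bound, uniformly random subsets have this property with positive probability.

We colour in stages $i=1,\ldots,q$. At stage $i$, each colour of $A_i$ is independently allotted to at most one index, the index $j$ having probability $p_{ij}$. Let $y\in Y_{ij}$ lie in the bin $X_{i'}$. Its {\em options} are the colours of $A_i\setminus A_{i'}$ that are allotted to $j$ and were not chosen by $y$ at earlier stages. If $y$ has fewer than $p_{ij}k/40$ options, it is declared exceptional. Otherwise it chooses an option uniformly at random, independently of the other vertices, and all uncoloured edges from $y$ to $X_{ij}$ receive this colour.

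Given the earlier stages, the number of options of $y$ is binomial, with at least $k/10-q\ge k/20$ trials and success probability $p_{ij}$. So $y$ is declared exceptional at this stage with probability at most $\exp(-k^{4/5})$. By Markov's inequality, with probability at least $1/2$ there are at most $n/3$ exceptional vertices at the end.

Now condition on the earlier stages and on the allotment at stage $i$. Fix a colour allotted to $j$, and let $R\subseteq Y_{ij}$ be the set of vertices that choose it. The vertices belong to $R$ independently, each with probability at most
$$
\frac{40}{p_{ij}k}\le\frac{80N}{k|Y_{ij}|}\le\frac{4\tau h}{|Y_{ij}|}\,.
$$
By Lemma \ref{prune}, with probability at least $1-k^22^{-h}$ the graphs $G[X_{ij},R]$ are safe for all stages and all colours. For a fixed colour, these graphs are vertex-disjoint. Indeed, a vertex chooses the colour at most once, and it can do so only if the colour is not in the set $A_{i'}$ of its own bin. So we can fix an outcome in which all colours of the palette are safe and at most $n/3$ vertices are exceptional.

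Give one new colour to the uncoloured edges at exceptional vertices. Next split each bin into $2\tau$ numbered parts of size at most $n/3$, and colour each remaining edge inside a bin by the least number of a part containing one of its ends. These $2\tau+1$ colours are safe. By Property 2 of Lemma \ref{prune}, each vertex now sends at most $2\tau$ uncoloured edges to each bin. So at most
$$
2\tau qN\le\frac{k^2\log^2k}{(\log\log k)^2}\,n
$$
edges remain. For large $k$, the lower bound in Theorem \ref{th1} covers them by $\lfloor k/4\rfloor$ safe subgraphs. In total we have used at most $k$ colours.\hfill$\Box$

\subsection{Proof of Theorem \ref{th3}}\label{s:main}

We first find the paths that will supply most of the cycle. This is the step that gains the factor $\log s$.

\begin{lemma}\label{forest}
Every non-empty $H\subseteq G$ with $e(H)\ge10s|H|$ contains pairwise separated paths, on $t$ vertices each, with at least $10^{-5}M\log s/s$ vertices in total.
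\end{lemma}

\begin{proof}
We have $|H|>2M$. Let $H'$ be obtained from $H$ by deleting $M$ vertices of largest degree. Split $V(H')$ into at most $|H|/M$ sets of size at most $M$. Each of them, together with the deleted set, spans at most $2sM$ edges. So at most $2s|H|$ edges are lost, and $m:=e(H')\ge0.8e(H)\ge8s|H|$. All degrees in $H'$ are at most $2e(H)/M\le\Delta:=3m/M$.

The vector $(\deg_{H'}(u)/\Delta)_{u\in V(G)}$ has entries in $[0,1]$ with sum at most $M$. Hence it is a convex combination of indicator vectors of sets of size at most $M$. For two such sets $X,X'$, at most $4sM$ pairs $(u,x)\in X\times X'$ are adjacent in $G$. By bilinearity,
\begin{equation}\label{form}
\sum_{(u,x):\,ux\in E(G)}\deg_{H'}(u)\deg_{H'}(x)\le4sM\Delta^2=12s\Delta m\,.
\end{equation}
Set
$$
J=\left\lfloor\tfrac12\log_2s\right\rfloor,\qquad B=600s\Delta,\qquad q=\left\lfloor\frac{Jm}{10Bt}\right\rfloor=\left\lfloor\frac{JM}{18000\,st}\right\rfloor.
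$$

We choose paths one at a time, and a fair coin decides whether each chosen path is {\em accepted}. For $Y\subseteq V(G)$, let $j(Y)$ be the number of paths chosen so far that touch $Y$. Let $W(Y)=2^{j(Y)}$ if none of these paths was accepted, and $W(Y)=0$ otherwise. Then $W(Y)$ is a martingale with mean $1$. The {\em weight} $w(e)$ of an edge $e$ of $H'$ is the martingale $W(e)$, stopped when $j(e)$ reaches $J$. Thus $\E w(e)=1$ and $w(e)\le2^J\le\sqrt s$.

An edge is {\em frozen} if $w(e)=2^J$, and {\em active} if $0<w(e)<2^J$. The {\em cost} of a vertex is the total weight of the active edges that it touches. An active edge is {\em eligible} if both its ends have cost at most $B$ and neither end lies on a previously chosen path. In each round we choose, by a fixed rule, a path on $t$ vertices that consists of eligible edges. We stop after $q$ rounds, or earlier if there is no such path. The chosen paths are vertex-disjoint, and the accepted ones are pairwise separated.

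At the end of the process the expected total weight is $m$. We bound the weight of the non-eligible edges, which are of three kinds.

{\em Frozen edges.} Let $\Psi=\sum_ew(e)\log_2w(e)$, where $0\log_20=0$. Initially $\Psi=0$, and its terms are never negative. When the chosen path touches an active edge $e$, the term of $e$ increases by $w(e)$ in expectation. The other terms do not change. So each round increases $\Psi$ by at most $tB$ in expectation. Hence the frozen edges have expected total weight at most $qtB/J\le m/10$.

{\em Edges with an end on a chosen path.} Their total weight is at most $qt\Delta\sqrt s\le\frac{Jm}{6000\sqrt s}\le m/10$.

{\em Active edges with an end of cost above $B$.} Their total weight is at most
\begin{equation}\label{triples}
\frac1B\sum_{(u,e',e)}w(e')w(e)\,\mathbf 1[e'\text{ and }e\text{ are active}]\,,
\end{equation}
where the sum is over $e',e\in E(H')$ and $u\in e'$ such that $u$ touches $e$. At most $4\Delta m$ triples have $e\cap e'\ne\emptyset$, and each contributes at most $\sqrt s$ to the expectation of the sum. In every other triple, $u$ is adjacent in $G$ to some $x\in e$, so by (\ref{form}) there are at most $12s\Delta m$ of them.

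Fix a triple of the latter type, and suppose that a chosen path $P$ touches both $e$ and $e'$. Then there is a walk from $u$ to $x$ of length at most $t+3$, in which every edge other than $e$ and $e'$ has an end on $P$. By the girth condition this walk uses the edge $ux$, so $P$ contains $u$ or $x$. Thus at most two chosen paths touch both edges. If both edges are active, it follows that $w(e')w(e)\le4W(e\cup e')$, and so the triple contributes at most $4$ to the expectation. Altogether, (\ref{triples}) has expectation at most $(4\sqrt s+48s)\Delta m/B\le m/10$.

The final weight of the eligible edges thus has expectation at least $0.7m$, and it never exceeds $\sqrt s\,m$. So it exceeds $m/2$ with probability at least $1/(5\sqrt s)$. In that event there are more than $m/(2\sqrt s)>|H|$ eligible edges. They contain a cycle, and hence a path on $t$ vertices, so the process ran for all $q$ rounds. On the other hand, the probability that $q$ rounds take place and fewer than $q/3$ paths are accepted is $o(1)$. So in some outcome the accepted paths have at least $qt/3\ge10^{-5}M\log s/s$ vertices.
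\end{proof}

Now let $H$ be as in Theorem \ref{th3}. By Lemma \ref{exp}, it contains an expander $K$ with $e(K)\ge(12s-1)|K|$. If $|X|\le2M/d^3$, then at most $d(d+1)|X|\le M$ edges meet $N_G[X]$, so $K-N_G[X]$ still has at least $10s|K|$ edges. By Lemmas \ref{exp} and \ref{adj}, we can therefore choose pairwise separated adjusters in $K$, each with $O(t)$ vertices, until the set $X_0$ of their vertices satisfies
$$
M/d^3\le|X_0|\le2M/d^3\,.
$$
Then we apply Lemma \ref{forest} to $K-N_G[X_0]$. We call the resulting paths {\em plain}, give each a direction, and regard each as its own only route.

Let $\cP$ be the family of these adjusters and plain paths. We call its members {\em pieces}, and put $f=|\cP|$. The pieces are pairwise separated, and $f=\Theta(N/t)$. There are constants $C_0\ge1$ and $0<\alpha\le1$, depending only on $s$ and $d$, such that each piece has at most $C_0t$ vertices and at least $\alpha f$ pieces are adjusters. Put $\epsilon=\alpha/(100C_0)$. Choose a constant $\gamma>0$ with $\epsilon f\lfloor\epsilon t/2\rfloor\ge\gamma N$, and take $r$ and $\kappa$ from Lemma \ref{short}.

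The first $t$ and the last $t$ vertices of a piece are those of any of its routes. A {\em connector} from a piece $P$ to another piece $P'$ is a path in $K$ of length at most $r$ that starts among the last $\epsilon t$ vertices of $P$, ends among the first $\epsilon t$ vertices of $P'$, and has no other vertex in $P\cup P'$. We call $P$ and $P'$ its {\em end pieces}. Any other piece that it touches is one of its {\em blockers}.

\begin{lemma}\label{conn}
The connectors have the following properties.
\begin{enumerate}
\item Each vertex touches $O(1)$ connectors. In particular, there are $O(N)$ connectors, and each piece touches $O(t)$ of them. Each connector has $O(1)$ blockers.
\item For any two distinct pieces, only $O(1)$ connectors touch both.
\item If $\cS,\cT\subseteq\cP$ are disjoint and $|\cS|,|\cT|\ge\epsilon f$, then at least $\kappa N$ connectors go from $\cS$ to $\cT$.
\end{enumerate}
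\end{lemma}

\begin{proof}
(1) This holds because $r$ and the degrees are bounded.

(2) Every piece is covered by $O(1)$ paths on at most $t$ vertices. Let $P_1,P_2$ be such paths in different pieces. If a connector $Q$ touches both, then $N_G[V(Q)]$ contains a $P_1$--$P_2$ path of length at most $r+2$ with no inner vertex in $P_1\cup P_2$. There is at most one such path in $G$, since two of them, together with $P_1$ and $P_2$, would contain a cycle of length at most $2t+2r+4<3t$. So all these connectors $Q$ touch one fixed vertex.

(3) Apply Lemma \ref{short} to the last $\lfloor\epsilon t/2\rfloor$ vertices of the pieces in $\cS$ and the first $\lfloor\epsilon t/2\rfloor$ vertices of the pieces in $\cT$. Consider one of the disjoint paths obtained, say from $x_0\in P$ to $y_0\in P'$. Let $x$ be its last vertex in $P$, and let $y$ be its first vertex in $P'$ after $x$. Some route of $P$ contains both $x_0$ and $x$. This route is straight and $r\le\rho$, so $x$ is within $r$ steps of $x_0$ along it. Hence $x$ is among the last $\epsilon t$ vertices of $P$. Likewise $y$ is among the first $\epsilon t$ vertices of $P'$. So the segment from $x$ to $y$ is a connector.
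\end{proof}

We now perform site percolation on the pieces. Let $\cR\subseteq\cP$ include each piece independently with probability $1/2$. A connector is {\em open} if none of its blockers belongs to $\cR$.

\begin{lemma}\label{key}
There is a constant $\beta>0$ such that \whp the following holds. For all disjoint $\cS,\cT\subseteq\cP$ with $|\cS|,|\cT|\ge\epsilon f$, at least $\beta N$ open connectors go from $\cS$ to $\cT$.
\end{lemma}

\begin{proof}
Each connector is open with probability $\Omega(1)$. By Lemma \ref{conn}(3), we can choose $\beta$ so that for every pair $(\cS,\cT)$ as in the statement, the expected number of open connectors from $\cS$ to $\cT$ is at least $2\beta N$. For disjoint $\cA,\cB\subseteq\cP$, define the {\em deficit}
$$
\delta(\cA,\cB)=\sum_{Q\text{ from }\cA\text{ to }\cB}\big(\Pr[Q\text{ is open}]-\mathbf 1[Q\text{ is open}]\big)\,.
$$
Call a pair {\em non-expanding} if its deficit is at least $\beta N$. It suffices to show that \whp there is no non-expanding pair.

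Put $\eta=t^{-1/4}$, and let $c_P(\cA,\cB)$ be the number of connectors from $\cA$ to $\cB$ that have $P$ as a blocker. A pair $(\cA,\cB)$ of disjoint subfamilies is a {\em trace} if
\begin{equation}\label{trace}
|\cA|+|\cB|\le4\eta f\qquad\text{and}\qquad\sum_{P\in\cP}c_P(\cA,\cB)^2\le C_1tf\,,
\end{equation}
where $C_1$ is a large constant. This notion does not depend on $\cR$. As $\eta\to0$, there are $\ee^{o(f)}$ traces. The deficit has mean zero, and changing whether $P\in\cR$ changes it by at most $c_P(\cA,\cB)$. So by McDiarmid's inequality every trace satisfies
$$
\Pr\left[\delta(\cA,\cB)\ge\tfrac12\beta\eta^2N\right]\le\exp\left(-\frac{\beta^2N^2}{2C_1t^2f}\right)=\ee^{-\Omega(f)}\,.
$$
Thus \whp all traces have deficit below $\frac12\beta\eta^2N$.

Fix such an $\cR$, and suppose that $(\cS,\cT)$ is non-expanding. Form $\cA\subseteq\cS$ and $\cB\subseteq\cT$ by keeping each piece independently with probability $\eta$. From now on, probabilities refer to this sampling. A connector from $\cS$ to $\cT$ {\em survives} if both its end pieces are kept, which happens with probability $\eta^2$. So $\E\delta(\cA,\cB)\ge\beta\eta^2N$. Two connectors survive independently unless they share an end piece, and by Lemma \ref{conn}(1) only $O(Nt)$ pairs do so. Hence $\delta(\cA,\cB)$ has variance $O(Nt)=o(\eta^4N^2)$. By Chebyshev's inequality, $\delta(\cA,\cB)\ge\frac12\beta\eta^2N$ with probability $1-o(1)$.

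Next fix a piece $P$, and consider the $O(t^2)$ ordered pairs of connectors from $\cS$ to $\cT$ that both have $P$ as a blocker. By Lemma \ref{conn}(2), only $O(t)$ of these pairs share an end piece. Each other pair survives with probability $\eta^4=1/t$. So $\E c_P(\cA,\cB)^2=O(t)$. If $C_1$ was chosen large enough, Markov's inequality shows that each condition in (\ref{trace}) fails with probability at most $1/4$. Thus some outcome $(\cA,\cB)$ is a trace with deficit at least $\frac12\beta\eta^2N$, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th3}.}
By the Chernoff bound, \whp $\cR$ contains at least a third of the adjusters and at least a third of the plain paths. Fix such an $\cR$ that also satisfies the conclusion of Lemma \ref{key}. Let $a\ge\alpha f/3$ be the number of adjusters in $\cR$.

Define the {\em size} of a piece to be the number of vertices on its shortest route. The plain paths in $\cR$ have total size at least $n$. The total size of the adjusters in $\cR$, plus $at$, is at most $2|X_0|\le4M/d^3\le n$. So we can choose $\cR'\subseteq\cR$ that contains all $a$ adjusters and has total size between $n-at-t$ and $n-at$.

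Let $D$ be the directed multigraph on $\cR'$ whose arcs are the open connectors with both end pieces in $\cR'$. Two arcs are in conflict if they touch in $G$, so each arc is in conflict with $O(1)$ arcs. Put $z=\lceil\epsilon f\rceil$. We have $4z\le a\le|\cR'|\le f=o(N)$, so by Lemma \ref{key} the hypotheses of Lemma \ref{dfs} hold. We obtain a cyclic sequence of all but at most $4\epsilon f$ pieces of $\cR'$, in which consecutive pieces are joined by pairwise separated open connectors.

Choose any route in each piece of the sequence, and follow it from the end of the incoming connector to the start of the outgoing one. This gives a cycle in $H$, and we check that it is induced in $G$. Different pieces are separated, and so are different connectors. Each route and each connector is an induced path. An open connector touches no piece of $\cR$ other than its end pieces. Finally, let a connector $Q$ meet its end piece $P$ in the vertex $x$, and suppose that a vertex $y\ne x$ of $Q$ is adjacent to a vertex $x'\ne x$ on the chosen route of $P$. Following $Q$ from $x$ to $y$ and then stepping to $x'$ gives a path of length at most $r+1\le\rho$ that has both ends on the route but leaves it. This contradicts straightness.

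Let $n'$ be the length of the cycle when all the shortest routes are used. It differs from the total size of $\cR'$ because of the missing pieces, the unused ends of the routes, and the connectors. Therefore
$$
|n-at-n'|\le t+4\epsilon f\cdot C_0t+2\epsilon tf+rf\le8\epsilon C_0ft\le at/2\,.
$$
As $G$ is bipartite and $n$ is even, $n-n'$ is an even number in $[at/2,3at/2]$. Write $n-n'=2i+2tj$ with integers $0\le i<t$ and $0\le j\le3a/4$. Since $t=o(a)$, the sequence contains at least $a-4\epsilon f\ge0.88a\ge i+j$ adjusters. In $i$ of them take the route that is longer by $2$, and in $j$ others take the route that is longer by $2t$. The resulting cycle lies in $H$, is induced in $G$, and has length exactly $n$.\hfill$\Box$

\subsection{Proofs of the upper bounds in Theorems \ref{th1} and \ref{th2}}

Let $k$ be large, and let $n$ be even and large in terms of $k$. Set
$$
s=10\log k,\qquad d=1000k\log k,\qquad M=\left\lceil\frac{10^6ns}{\log s}\right\rceil,\qquad N=1000kM,\qquad p=\frac{\log k}M\,.
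$$
Then $M\ge N/d$, and $n$ lies in the range covered by Theorem \ref{th3}. Let $G_0$ be the random bipartite graph with two parts of size $N/2$ and edge probability $p$. Its expected degree is $d/2$. By the Chernoff bound, \whp it has between $240Nk\log k$ and $260Nk\log k$ edges.

A set of $x$ vertices spans at most $px^2/4$ edges in expectation. So the probability that some set of $x\le2M$ vertices spans more than $sx$ edges is at most
$$
\sum_{x=1}^{2M}\left[\frac{\ee N}x\left(\frac{\ee x}{40M}\right)^s\right]^x\le\sum_{x=1}^{2M}\left[500\ee k\cdot\ee^{-s}\left(\frac x{2M}\right)^{s-1}\right]^x\le\sum_{x\ge1}k^{-8x}<\frac1{10}\,.
$$
By the Chernoff bound, the expected number of edges with an end of degree above $d$ is at most $N$. Since $Np=d$, the expected number of cycles shorter than $\frac{\log N}{2\log d}$ is at most $2\sqrt N$. By Markov's inequality, with probability at least $9/10$ all these edges and cycles can be destroyed by deleting at most $20N$ edges.

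It follows that there is an $(N,d,M,s)$-graph $G$ with
$$
200Nk\log k\le e(G)\le260Nk\log k\,.
$$
In any $k$-colouring of its edges, some colour has at least $200N\log k\ge12sN$ edges. By Theorem \ref{th3}, this colour contains a copy of $C_n$ that is induced in $G$. Finally,
$$
N=O\left(\frac{k\log k}{\log\log k}\,n\right)\qquad\text{and}\qquad e(G)=O\left(\frac{k^2\log^2k}{\log\log k}\,n\right),
$$
with absolute implicit constants. This completes the proofs of Theorems \ref{th1} and \ref{th2}.\hfill$\Box$

\section{Concluding remarks}

For long paths and long even cycles, we have found the order of magnitude of the $k$-colour induced Ramsey number and of the $k$-colour induced size-Ramsey number. A single host graph is optimal for both up to constant factors, and in it the most popular colour always contains the required induced copy.

Our arguments leave the following questions open.
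\begin{itemize}
\item How large must $n$ be in terms of $k$? Our proof of Theorem \ref{th3} needs the girth of the host to be very large compared with its degree. In the non-induced problem, $n\ge200\log k$ is enough \cite{BLS,WW1}.
\item Do the upper bounds of Theorems \ref{th1} and \ref{th2} hold for all trees of bounded degree? For the number of edges, Gir\~ao and Hurley \cite{GH} give $O(k^2\log^3k)n$. Our connectors use long stretches of vertices of degree two, which a tree need not have.
\item Do the two parameters, divided by the functions in Theorems \ref{th1} and \ref{th2}, converge as first $n$ and then $k$ tend to infinity?
\end{itemize}

\end{document}
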